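\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fps}{\mathbb F_p^\times}

\title[Additive decompositions via lacunary polynomials]{Additive decompositions of multiplicative subgroups\\via lacunary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudnev and Tyrrell proved that a proper multiplicative subgroup of a prime field is a nontrivial sumset only if it has order four. We give a short, self-contained proof. It starts from the differential identities that Cochrane, Yip and Yoo found for the polynomials vanishing on the two summands. In a counterexample, both would be polynomials in $X^s$ for some $s\ge4$, and then the four terms of the third-order identity could not cancel at the origin. This observation replaces the polynomial elimination of Cochrane--Yip--Yoo and the Diophantine analysis of Rudnev--Tyrrell, and it leaves no exceptional prime to examine.
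\end{abstract}

\maketitle

\section{Introduction}

Sets defined by multiplication are expected to have little additive structure. For a multiplicative subgroup of a prime field, one precise form of this expectation is that the subgroup should not be a sumset $A+B=\{a+b:a\in A,\ b\in B\}$ unless one summand is a single point.

Let $p$ be an odd prime. S\'ark\"ozy~\cite{S12} conjectured this for the nonzero squares in $\Fp$ when $p$ is large. Shparlinski~\cite{S13} took up the question for general subgroups, and further partial results are due to Shkredov~\cite{S20} and Yip~\cite{Y24}. Using Stepanov's method, Hanson and Petridis~\cite{HP} showed that in any decomposition of a proper subgroup the sums $a+b$ are distinct. Kalmynin~\cite{Kalmynin} then settled S\'ark\"ozy's conjecture, and along the way determined the sizes of the summands.

\begin{theorem}[Kalmynin]\label{thm:structure}
If a proper subgroup $H$ of $\Fps$ equals $A+B$, where $A,B\subseteq\Fp$ each have at least two elements, then $|A|=|B|=\sqrt{|H|}$.
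\end{theorem}

Building on this, Rudnev and Tyrrell~\cite{RT26} solved the problem for subgroups of every index.

\begin{theorem}[Rudnev--Tyrrell]\label{thm:main}
If a proper subgroup $H$ of $\Fps$ equals $A+B$, where $A,B\subseteq\Fp$ each have at least two elements, then $|A|=|B|=2$ and $|H|=4$.
\end{theorem}

Order four does occur: if $i^2=-1$, then $\{\pm1,\pm i\}=\{\pm\frac{1+i}2\}+\{\pm\frac{1-i}2\}$.

The simplest earlier proof of Theorem~\ref{thm:main} that we know is due to Cochrane, Yip and Yoo~\cite{CYY}. They show that the monic polynomials $F$ and $G$ with root sets $B$ and $-A$ satisfy two differential identities, of orders two and three. The first yields Theorem~\ref{thm:structure}. To reach Theorem~\ref{thm:main}, they differentiate both identities up to order four, carry out an elimination modulo $F$ and $G$, and exclude a remaining case in characteristic $19$ by hand.

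We keep their two identities and show that this last stage can be avoided. Translate the summands so that each sums to zero, and let $s$ be the first positive index at which one of them has a nonzero power sum. The proof of Theorem~\ref{thm:structure} shows that $s$ is even. If $s=2$, a single coefficient of the Hanson--Petridis polynomial gives $|A|=2$. If $s\ge4$, the third-order identity takes the form
\begin{equation}\label{eq:third}
 F'''G-FG'''=\lambda\,(F''G'-F'G'')
\end{equation}
with a constant $\lambda$ whose value we never need. Its top coefficients force $F$ and $G$ to be polynomials in $X^s$. Its lowest coefficient shows that they cannot be. Section~\ref{subsec:comparison} says in detail which steps come from earlier work.

Section~\ref{sec:framework} contains this argument, stated as a lemma about polynomials. Section~\ref{sec:sumsets} derives the differential identities and proves both theorems. No result from the papers above is assumed. The difference-set and restricted-sumset problems also solved in~\cite{CYY} are not considered here.

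\subsection*{Notation}
For $S\subseteq\Fp$ put $p_k(S)=\sum_{x\in S}x^k$, so that $p_0(S)=|S|$. The coefficient of $Y^j$ in a polynomial or formal series $R$ is denoted by $[Y^j]R$. Equations are over $\Fp$, except for those between sizes, degrees and indices. Inequalities are between integers.

\section{Bilinear differential equations}\label{sec:framework}

In this section $F,G\in\Fp[X]$ are coprime monic polynomials of positive degrees $\beta$ and $\alpha$. Write
\[
 F=\sum_{k\ge0}f_kX^{\beta-k},\qquad G=\sum_{k\ge0}g_kX^{\alpha-k},
\]
where $f_k=0$ for $k>\beta$ and $g_k=0$ for $k>\alpha$.

\subsection{Primitive indices}
Call an integer $k\ge1$ \emph{active} if $(f_k,g_k)\ne(0,0)$. Call it \emph{primitive} if it is active and is not the sum of two active indices. By induction, every active index is a sum of primitive ones. Active indices exist, since $F$ and $G$ do not both vanish at $0$. We always write $s$ for the least active index; it is primitive.

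Consider an operator $\mathcal D(U,V)=\sum_{r=0}^m\gamma_rU^{(r)}V^{(m-r)}$ with $\gamma_r\in\Fp$. It acts on monomials by $\mathcal D(X^i,X^j)=\phi(i,j)X^{i+j-m}$, where $\phi$ is a polynomial that we call its \emph{symbol}.

\begin{lemma}\label{lem:primitive}
If $\mathcal D(F,G)=0$, then every primitive index $k$ satisfies
\[
 \phi(\beta-k,\alpha)f_k+\phi(\beta,\alpha-k)g_k=0.
\]
\end{lemma}

\begin{proof}
The coefficient of $X^{\alpha+\beta-m-k}$ in $\mathcal D(F,G)$ is $\sum_{i+j=k}\phi(\beta-i,\alpha-j)f_ig_j$. As $k$ is primitive, the terms with $i,j\ge1$ vanish.
\end{proof}

\subsection{Lacunary solutions}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that $\alpha=\beta=n$, that $p>n^2$, and that $f_k\ne g_k$ for every primitive $k$. If equation~\eqref{eq:third} holds for some $\lambda\in\Fp$, then $s\le2$.
\end{lemma}

\begin{proof}
Assume $s\ge3$, so that all active indices lie between $3$ and $n$. The symbol of equation~\eqref{eq:third} is
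\[
 \phi(i,j)=(i-j)\bigl((i+j-1)(i+j-2)-(\lambda+1)ij\bigr).
\]
For primitive $k$, Lemma~\ref{lem:primitive} therefore gives $k(g_k-f_k)\,q(n-k)=0$, where
\[
 q(Z)=(Z+n-1)(Z+n-2)-(\lambda+1)nZ.
\]
Thus $n-k$ is a root of $q$. Whatever $\lambda$ is, the two roots of $q$ have product $(n-1)(n-2)$. So a primitive index $k\ne s$ would satisfy $(n-k)(n-s)\equiv(n-1)(n-2)\pmod p$, which is impossible because
\[
 0\le(n-k)(n-s)<(n-1)(n-2)<p.
\]
Hence $s$ is the only primitive index, and it divides every active index. The index $n$ is active, since $(f_n,g_n)=(F(0),G(0))$. It follows that $F,G\in\Fp[X^s]$.

Now look at the origin. Exchanging $F$ and $G$ if necessary, assume $G(0)\ne0$, and put $E=F-\frac{F(0)}{G(0)}G$. This is a nonzero polynomial in $X^s$ with $E(0)=0$, so its order of vanishing $e$ at $0$ satisfies $3\le e\le n$. Both sides of equation~\eqref{eq:third} are alternating bilinear expressions in $F$ and $G$, so
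\[
 E'''G=EG'''+\lambda\,(E''G'-E'G'').
\]
The right-hand side is divisible by $X^{e-2}$. The left-hand side vanishes to order exactly $e-3$, since $p\nmid e(e-1)(e-2)$. This is a contradiction.
\end{proof}

\section{Sumsets}\label{sec:sumsets}

Let $H,A,B$ be as in Theorems~\ref{thm:structure} and~\ref{thm:main}. We replace $A$ by $-A$, so that from now on
\[
 H=B-A,\qquad \alpha=|A|\ge2,\qquad \beta=|B|\ge2,\qquad d=|H|.
\]
Then $\alpha,\beta\le d$, and $2d<p$ because $d$ is a proper divisor of $p-1$. Set
\[
 F=\prod_{b\in B}(X-b),\qquad G=\prod_{a\in A}(X-a),\qquad c_a=\frac1{G'(a)},\qquad N=d+\alpha-1.
\]
The sets $A$ and $B$ are disjoint, as $0\notin H$, so $F$ and $G$ are coprime. Since $N<p$, the binomial coefficients $\binom Nj$ with $0\le j\le N$ are nonzero in $\Fp$.

The pair $(-B,-A)$ satisfies the same hypotheses as $(A,B)$, and its polynomials are $\pm G(-X)$ and $\pm F(-X)$. Hence a relation $\sum_r\gamma_r(\alpha,\beta)F^{(r)}G^{(m-r)}=0$ that we prove on $B$ also gives $\sum_r\gamma_r(\beta,\alpha)G^{(r)}F^{(m-r)}=0$ on $A$. This is what we mean below by \emph{symmetry}.

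\subsection{The Hanson--Petridis factorization}
We begin with the construction of~\cite{HP}.

\begin{proposition}\label{prop:HP}
We have $d=\alpha\beta$ and
\begin{equation}\label{eq:HP}
 \sum_{a\in A}c_a(X-a)^N+(-1)^\alpha=(-1)^{\alpha-1}\binom N{\alpha-1}F(X)^\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Put $m_j=\sum_{a\in A}c_aa^j$. Partial fractions give
\begin{equation}\label{eq:partial}
 \frac1{G(X)}=\sum_{a\in A}\frac{c_a}{X-a}=\sum_{j\ge0}m_jX^{-j-1},
\end{equation}
so $m_j=0$ for $j<\alpha-1$ and $m_{\alpha-1}=1$. By the binomial theorem, the left-hand side $\Psi$ of equation~\eqref{eq:HP} has degree $d$ and leading coefficient $(-1)^{\alpha-1}\binom N{\alpha-1}$.

Let $b\in B$. Since $(b-a)^d=1$ for all $a\in A$,
\begin{equation}\label{eq:taylor}
 [Y^j]\sum_{a\in A}c_a(b+Y-a)^N=\binom Nj\sum_{a\in A}c_a(b-a)^{\alpha-1-j}.
\end{equation}
By the values of $m_0,\dots,m_{\alpha-1}$, this is $(-1)^{\alpha-1}$ for $j=0$ and zero for $0<j<\alpha$. Hence $F^\alpha$ divides $\Psi$, and $\alpha\beta\le d$. Since also $d=|B-A|\le\alpha\beta$, both claims follow.
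\end{proof}

In particular $d\ge4$, and the differences $b-a$ run through $H$ exactly once.

\subsection{A second-order identity}
Fix $b\in B$ and write
\begin{align*}
 F(b+Y)&=F'(b)\,Y\,(1+u_1Y+u_2Y^2+\cdots),\\
 G(b+Y)&=G(b)\,(1+v_1Y+v_2Y^2+\cdots).
\end{align*}
In this notation, Kalmynin's Relations~X and~Y~\cite[Lemma~10]{Kalmynin} read as follows.

\begin{lemma}\label{lem:local}
At each $b\in B$,
\begin{align}
 \alpha u_1&=\frac{d-1}{\alpha+1}\,v_1,\label{eq:X}\\
 \alpha u_2+\binom\alpha2u_1^2&=\frac{(d-1)(d-2)}{(\alpha+1)(\alpha+2)}\,(v_1^2-v_2).\label{eq:Y}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:partial} gives $\sum_ac_a(b-a)^{-1-i}=(-1)^i[Y^i]\,G(b+Y)^{-1}$. So by equation~\eqref{eq:taylor}, the coefficients of $Y^\alpha,Y^{\alpha+1},Y^{\alpha+2}$ in $G(b)\Psi(b+Y)$ are
\[
 \binom N\alpha,\qquad \binom N{\alpha+1}v_1,\qquad \binom N{\alpha+2}(v_1^2-v_2).
\]
By equation~\eqref{eq:HP}, they are proportional to $1$, $\alpha u_1$ and $\alpha u_2+\binom\alpha2u_1^2$. Divide the second and third by the first.
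\end{proof}

The first relation gives the identity of~\cite[Proposition~3.2]{CYY}.

\begin{proposition}\label{prop:second}
The polynomials $F$ and $G$ satisfy
\begin{equation}\label{eq:second}
 \alpha(\alpha+1)F''G-2(d-1)F'G'+\beta(\beta+1)FG''=0.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side vanishes on $B$ by equation~\eqref{eq:X}, and on $A$ by symmetry. Its degree is less than $\alpha+\beta=|A\cup B|$.
\end{proof}

\subsection{The sizes of the summands}
The power sums of the cyclic group $H$ give
\begin{equation}\label{eq:moments}
 \sum_{a\in A,\,b\in B}(b-a)^k=p_k(H)=0\qquad(1\le k<d).
\end{equation}
For $k=1$ this says $\alpha p_1(B)=\beta p_1(A)$. Translating $A$ and $B$ by the same element, we may assume from now on that $p_1(A)=p_1(B)=0$. In the notation of Section~\ref{sec:framework}, this means $f_1=g_1=0$. Thus every active index $k$ satisfies $2\le k\le\max\{\alpha,\beta\}<d$.

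\begin{proposition}\label{prop:equal}
The index $s$ is even, $\alpha=\beta$, and $g_k=-f_k\ne0$ for every primitive $k$.
\end{proposition}

\begin{proof}
The symbol of equation~\eqref{eq:second} is
\[
 \phi(i,j)=\alpha(\alpha+1)i(i-1)-2(\alpha\beta-1)ij+\beta(\beta+1)j(j-1).
\]
For primitive $k$, Lemma~\ref{lem:primitive} gives, after division by $k$,
\begin{equation}\label{eq:linear}
 \bigl((k+1)(\alpha+1)-2(\beta+1)\bigr)\alpha f_k+\bigl((k+1)(\beta+1)-2(\alpha+1)\bigr)\beta g_k=0.
\end{equation}
Next, we have
\[
 \sum_{j\ge0}p_j(B)X^{-j}=\frac{XF'}F=\beta-sf_sX^{-s}+\cdots,
\]
and similarly for $A$ and $G$. So equation~\eqref{eq:moments} with $k=s$ reduces to $\alpha f_s+(-1)^s\beta g_s=0$. In particular $f_s\ne0$, and equation~\eqref{eq:linear} with $k=s$ becomes
\[
 (s-1)(\alpha+\beta+2)=0\quad\text{if $s$ is odd},\qquad
 (s+3)(\alpha-\beta)=0\quad\text{if $s$ is even}.
\]
The integers $s-1$, $s+3$ and $\alpha+\beta+2$ lie between $1$ and $d+2<p$. Hence $s$ is even and $\alpha=\beta$. Equation~\eqref{eq:linear} now reads $\alpha(\alpha+1)(k-1)(f_k+g_k)=0$, which gives the last claim.
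\end{proof}

Propositions~\ref{prop:HP} and~\ref{prop:equal} prove Theorem~\ref{thm:structure}. From here on we write $n=\alpha=\beta$, so that $d=n^2$.

\subsection{A third-order identity and the classification}
We need only the following qualitative form of~\cite[Proposition~3.4]{CYY}.

\begin{proposition}\label{prop:third}
If $n\ge4$, then equation~\eqref{eq:third} holds for some $\lambda\in\Fp$.
\end{proposition}

\begin{proof}
Dividing equation~\eqref{eq:second} by $n+1$ and differentiating, we get
\begin{equation}\label{eq:derivative}
 n(F'''G+FG''')=(n-2)(F''G'+F'G'').
\end{equation}
Fix $b\in B$. Up to the common factor $2F'(b)G(b)$, the values of $F'''G$, $F''G'$, $F'G''$ and $FG'''$ at $b$ are $3u_2$, $u_1v_1$, $v_2$ and $0$. Define $t$ and $w$ by
\[
 v_1=nt,\qquad u_1v_1-v_2=nw.
\]
Equation~\eqref{eq:X} gives $u_1=(n-1)t$. Hence $u_1v_1+v_2=2n(n-1)t^2-nw$ and $v_1^2-v_2=n(t^2+w)$, and equations~\eqref{eq:derivative} and~\eqref{eq:Y} become
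\begin{align*}
 3u_2&=2(n-1)(n-2)\,t^2-(n-2)\,w,\\
 2(n+2)u_2&=-(n^2-3)(n-1)(n-2)\,t^2+2(n-1)(n^2-2)\,w.
\end{align*}
In the second line we used $2(n^2-2)-(n+2)(n-1)^2=-(n^2-3)(n-2)$. Adding $n^2-3$ times the first line to twice the second removes $t^2$ and leaves
\[
 Qu_2=Cw,\qquad Q=3n^2+4n-1,
\]
where $C$ depends only on $n$.

For $n\ge4$ we have $0<Q<4n^2<2p$. Also $Q\ne p$, because $Q\equiv-1$ and $p\equiv1\pmod n$. So $Q$ is nonzero in $\Fp$, and $3u_2=\lambda(u_1v_1-v_2)$ with $\lambda=3C/(nQ)$. This says that equation~\eqref{eq:third} holds at every point of $B$. By symmetry it holds on $A$ with the same $\lambda$. Both sides have degree less than $2n=|A\cup B|$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:equal}, $s$ is even and $f_k\ne g_k$ for every primitive $k$. If $s\ge4$, then $n\ge4$, and Proposition~\ref{prop:third} contradicts Lemma~\ref{lem:key}. Hence $s=2$ and $f_2=-g_2\ne0$.

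Since $f_1=g_1=0$, equation~\eqref{eq:partial} gives $m_{n+1}=-g_2=f_2$, and the coefficient of $X^{d-2}$ in equation~\eqref{eq:HP} gives
\[
 \binom N{n+1}f_2=\binom N{n-1}\,nf_2.
\]
The ratio of these binomial coefficients is $\frac{d(d-1)}{n(n+1)}=n(n-1)$. Thus $n(n-2)=0$ in $\Fp$. As $2\le n<p$, we conclude that $n=2$ and $d=4$.
\end{proof}

\subsection{Comparison with earlier proofs}\label{subsec:comparison}
The factorization~\eqref{eq:HP} comes from Hanson and Petridis~\cite{HP}, and the local relations come from Kalmynin~\cite{Kalmynin}. The two differential identities, and the deduction of $\alpha=\beta$ from the first of them, are due to Cochrane, Yip and Yoo~\cite[Sections~3.1--3.3]{CYY}. So is the fact that $p\nmid Q$ for $n\ge4$. We have condensed these arguments and claim no novelty for them. The comparison of the coefficients of $X^{d-2}$ was used for related problems in~\cite[Lemma~5]{Kalmynin} and~\cite[Section~3.5]{CYY}.

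The first half of Lemma~\ref{lem:key} also has a precedent. Kalmynin considered the least index of a nonzero power sum, together with the least such index that it does not divide. Rudnev and Tyrrell~\cite[Sections~5 and~6]{RT26} showed, by evaluating sums with two reciprocal factors, that both indices solve an explicit quadratic congruence. They proved that it has at most one solution in the relevant range, and deduced that $s$ divides $n$ and every active index. In Lemma~\ref{lem:key} the quadratic is read off from the symbol of equation~\eqref{eq:third}, and only its leading and constant coefficients matter.

The new step is to apply equation~\eqref{eq:third} a second time, at the origin, where lacunarity is contradictory at once. This replaces the final stage of each earlier proof. Having obtained $s\mid n$, Rudnev and Tyrrell~\cite[Section~7]{RT26} must still exclude their congruence for all primes $p\equiv1\pmod{n^2}$, which takes a divisibility analysis in two cases and some finite checks. Cochrane, Yip and Yoo~\cite[Section~3.4]{CYY} instead prove that $p\mid Q$ when $n>2$. For this they combine five congruences modulo $F$, involving derivatives up to order four, into a further differential identity. That computation depends on the exact constants in the third-order identity, and it leaves the case $(n,p)=(3,19)$. The present proof uses no fourth-order identity, does not use the value of $\lambda$, and has no leftover case.

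\end{document}
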